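\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\newtheorem{rema}[teo]{Remark}
\newtheorem{exam}[teo]{Example}

\DeclareMathOperator{\lh}{\mathsf{length}}
\DeclareMathOperator{\shoot}{\mathsf{shoot}}
\DeclareMathOperator{\nxt}{\mathsf{next}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\tree}{{}^{<\omega}\omega}
\newcommand{\eps}{\varepsilon}

\title{A space whose powers have a Lusin $\pi$-base\\ for exactly the prescribed exponents\footnote{2020 Mathematics Subject Classification: Primary 54E99; Secondary 54B10, 54H05. Keywords: Lusin pi-base, pi-tree, pi-space, the Baire space, Lusin scheme, powers of topological spaces}}
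\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every set $A\subseteq\{1,2,\ldots\}\cup\{\omega\}$ we construct, in ZFC, a first-countable zero-dimensional Hausdorff space $X$ such that $X^n$ has a Lusin $\pi$-base if and only if $n\in A$.
\end{abstract}

\section{Introduction}

Lusin $\pi$-bases, see Definition~\ref{def.lpb}, go back to Patrakeev~\cite{P15}. He proved that all at most countable powers of the Sorgenfrey line have one~\cite{P19}, and he also found a space that has a Lusin $\pi$-base while its square does not~\cite{P18}. We show that there is no relation at all between different powers: the set of those $n$, $1\le n\le\omega$, for which $X^n$ has a Lusin $\pi$-base can be arbitrary, even if $X$ is first-countable, zero-dimensional, and Hausdorff; see Theorem~\ref{teo}.

The theorem of~\cite{P18} follows by taking any set of exponents that contains $1$ and omits $2$. Other choices give a space for which the first failure occurs at a given exponent; a space whose finite powers all have a Lusin $\pi$-base while $X^\omega$ does not; a space without a Lusin $\pi$-base such that $X^n$ has one whenever $2\le n\le\omega$; and a space for which the good exponents are exactly the primes.

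The range of exponents cannot be enlarged: a space with a Lusin $\pi$-base is infinite and its points are $G_\delta$-sets, so an uncountable power never has one (compare~\cite{P19}). Nor can first countability be replaced by second countability. Indeed, Patrakeev and Smolin proved that spaces with a Lusin $\pi$-base belong to the countably productive class of $\pi$-spaces, and that second-countable $\pi$-spaces have a Lusin $\pi$-base~\cite[Remark~7, Corollary~10, Theorem~12]{PS22}. So if a second-countable space has a Lusin $\pi$-base, then so do all its at most countable powers.

From~\cite{P18} we take the plan of refining the topology of the Baire space so as to defeat continuum many candidates, one point for each, and the pigeonhole argument with shoots that appears as (C2) below. Neighbourhoods of the kind used in Example~\ref{example}, and the passage from a scheme to its interiors, come from the construction in~\cite{PS23} of a zero-dimensional $\pi$-space that is not a continuous open image of a space with a Lusin $\pi$-base. Recursion along a dominating family is a familiar way to avoid additional axioms, see for instance~\cite{TZ}. The new difficulty is that the candidates on some powers must be defeated while Lusin $\pi$-bases on all other powers, including higher ones, survive.

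\section{Notation and terminology}

\begin{nota}\mbox{}
\begin{itemize}
\item For sequences, $a\sqsubseteq b$ means that $a$ is an initial segment of $b$, and $a\sqsubset b$ that it is a proper one; $\cat$ is concatenation; after $\cat$, the symbol $u^r$ denotes the constant sequence of length $r$. Intervals consist of integers.
\item $\N$ is the Baire space ${}^\omega\omega$, and $\bS_a:=\{y\in\N:a\sqsubseteq y\}$ for $a\in\tree$.
\item $\mathfrak c:=2^{\aleph_0}$, and $\mathfrak d$ is the least size of a family of functions such that every member of ${}^\omega\omega$ is everywhere below one of them. Thus $\aleph_0<\mathfrak d\le\mathfrak c$.
\item For an ultrafilter $\W$ on $\omega$, a statement holds for \emph{$\W$-most} $j$ iff the set of such $j$ belongs to $\W$.
\end{itemize}
\end{nota}

\begin{deff}\label{def.lpb}
A \textbf{Lusin scheme} on $X$ is a family $L=\langle L_a\rangle_{a\in\tree}$ of subsets of $X$ in which the sets $L_{a\cat h}$, $h\in\omega$, are pairwise disjoint subsets of $L_a$. It is \textbf{strict} iff $L_{\langle\rangle}=X$, each $L_a$ equals $\bigcup_hL_{a\cat h}$, and $\bigcap_lL_{b\res l}$ is a singleton for each $b\in{}^\omega\omega$. It is \textbf{open} iff all $L_a$ are open. Further,
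\begin{itemize}
\item $\shoot_L(a)\to U$ means that $L_{a\cat h}\subseteq U$ for all but finitely many $h$;
\item a point $p$ \textbf{sees} $U$ in $L$ iff $p\in L_a$ and $\shoot_L(a)\to U$ for some $a$;
\item a \textbf{Lusin $\pi$-base} for a space $X$ is an open strict Lusin scheme on $X$ in which every point sees each of its neighbourhoods.
\end{itemize}
\end{deff}

\begin{rema}
The members of a Lusin $\pi$-base form a $\pi$-base. If $\shoot_L(a)\to U$ and $\shoot_L(a)\to V$, then $\shoot_L(a)\to U\cap V$. If all members of $L$ are nonempty, then $\shoot_L(a)\not\to\varnothing$.\hfill$\qed$
\end{rema}

\begin{nota}
Suppose that $1\le n\le\omega$. The coordinates $p_i$, $i<n$, of a point $p\in\N^n$ are its \emph{rows}.
\begin{itemize}
\item $p|k:=\langle p_i\res k:i<\min(n,k)\rangle$. Such a matrix $s$ is a \emph{node} of \emph{level} $|s|:=k$, and $[s]:=\{q\in\N^n:q|k=s\}$ is a \emph{box} of level $k$. The boxes form a clopen base for $\N^n$.
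\item A \emph{child} of $s$ is a node of level $|s|+1$ that extends $s$.
\item $s*u^r$ is the node of level $|s|+r$ that extends $s$ and has all new entries equal to $u$; $s*u:=s*u^1$. Expressions with several stars are read from left to right.
\item $\|s\|$ is the least positive integer that is not smaller than any entry of $s$. A node has infinitely many children, but only finitely many of bounded norm.
\item $\#$ is a fixed injection from the set of all finite matrices over $\omega$ into $\{3,4,\ldots\}$.
\item For $y\in\N$, $\nxt(y,k)$ is the first of the numbers $y(k+1),y(k+2),\ldots$ that exceeds $1$; it is $0$ if there is none.
\end{itemize}
\end{nota}

\section{Construction of a space $X_{\mathcal U}$ and of schemes on its powers}

\begin{deff}
Let $y\in\N$ and $U\subseteq\N$.
\begin{itemize}
\item For $u\ne y(k)$, the set $\bS_{(y\res k)\cat u}$ is the \textbf{cell} of $y$ with level $k$ and digit $u$. The cells of $y$ partition $\N\setminus\{y\}$.
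\item A digit $u$ is \textbf{free} for $y$ at level $k$ (with respect to $U$) iff $\bS_{(y\res k)\cat u}\subseteq U$.
\item $U$ is a \textbf{collar} of $y$ iff $y\in U$, $U$ is closed in $\N$, $U\setminus\{y\}$ is open in $\N$, and at every level infinitely many digits are free for $y$.
\end{itemize}
\end{deff}

\begin{exam}\label{example}
Let $\mathcal U=\langle U_y\rangle_{y\in\N}$, where $U_y$ is a collar of $y$. We denote by $X_{\mathcal U}$ the set ${}^\omega\omega$ with the topology in which $\{U_y\cap\bS_{y\res l}:l\in\omega\}$ is a neighbourhood base at $y$. This topology is finer than that of $\N$, and the above sets are clopen in it. So $X_{\mathcal U}$ is first-countable, zero-dimensional, and Hausdorff. Every neighbourhood of $y$ contains a cell of $y$, so the boxes form a $\pi$-base for each power $X_{\mathcal U}^n$, $1\le n\le\omega$.\hfill$\qed$
\end{exam}

The schemes that will serve as Lusin $\pi$-bases are fixed in advance. Their main feature is that a large entry in one row of a point lets this point see many sets.

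\begin{deff}
An even number $k$ is \textbf{regular} for $p\in\N^n$ iff for some $i<\min(n,k)$,
\[
p_i(k-1)=2\quad\text{and}\quad\nxt(p_i,k)\ne\#\big(p|(k+1)\big).
\]
In particular, an even $k$ is regular if $p_i(k-1)=p_i(k+1)=2$ for some such $i$.
\end{deff}

\begin{lemm}\label{lem.schemes}
For each $n$, $1\le n\le\omega$, there is an open strict Lusin scheme $L^n$ on $\N^n$ such that the following holds for all $p\in\N^n$.
\begin{itemize}
\item[\textup{(S1)}] The point $p$ sees each of its neighbourhoods in $\N^n$.
\item[\textup{(S2)}] If $n<\omega$ and $p$ has two equal rows, then $p$ sees $[v]$ whenever $k\ge n$ and $v$ is a child of $p|k$ with pairwise distinct rows.
\item[\textup{(S3)}] If $n=\omega$ or the rows of $p$ are pairwise distinct, then for all sufficiently large $k$ that are regular for $p$, the point $p$ sees $[v*\eps^{\|v\|}]$ whenever $\eps\in\{0,1\}$ and $v$ is a child of $p|k$ with $\|v\|\le\|p|(k+1)\|$.
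\end{itemize}
\end{lemm}

The proof is in Section~\ref{sect.proofs}.

\section{Construction of a space whose powers behave as prescribed}

The argument in this section rests on Lemma~\ref{lem.schemes} and on three further lemmas, whose proofs are also postponed to Section~\ref{sect.proofs}. Lemmas~\ref{lem.finite} and~\ref{lem.omega} defeat a single candidate, and Lemma~\ref{lem.timing} coordinates their applications.

\begin{deff}
Let $1\le m\le\omega$. An \textbf{$m$-candidate} is a Lusin scheme $O$ of nonempty open subsets of $\N^m$ such that
\begin{itemize}
\item its members form a $\pi$-base for $\N^m$, and
\item if $m<\omega$ and $q\ne q'$ are points all of whose rows are eventually constant, then $q\in O_a$ and $q'\in O_{a'}$ for some $a\ne a'$ of the same length.
\end{itemize}
A set $U$ \textbf{refutes} $O$ at $x$ iff there is $b\in{}^\omega\omega$ such that $x\in O_{b\res l}$ and $\shoot_O(b\res l)\not\to U$ for all $l\in\omega$.
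\end{deff}

\begin{deff}
A \textbf{schedule} is a sequence $k_0<t_0<k_1<t_1<\cdots$ of even numbers. Given a schedule and an increasing $f\in{}^\omega\omega$, we use the following terms.
\begin{itemize}
\item The schedule is \textbf{$f$-fast} iff $k_0\ge f(0)$, $t_j\ge f(k_j)$, and $k_{j+1}\ge f(t_j)$ for all $j$.
\item A point $y\in\N$ \textbf{signals} at $j$ iff $y(k_j)=t_j$ and $y(k_j-1)=y(k_j+1)=2$.
\item A collar of $y$ is \textbf{rich} iff for all sufficiently large $j$, all $k\le k_j+2$, and all $u\ge f(t_j)$, some digit in $[u,2u]$ is free for $y$ at level $k$.
\item $Z(E):=\bigcup_{j\in E}[k_{j-1},k_{j+1})$ for a set $E$ of positive even numbers.
\end{itemize}
\end{deff}

\begin{lemm}\label{lem.finite}
For each $m$-candidate $O$ with $m<\omega$ there is an increasing $f$ with the following property. For every $f$-fast schedule there are a point $x\in\N^m$ with pairwise distinct rows and rich collars $U_i$ of $x_i$, $i<m$, such that
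\begin{itemize}
\item[\textup{(F1)}] every row of $x$ signals at every $j$;
\item[\textup{(F2)}] $\prod_{i<m}U_i$ refutes $O$ at $x$;
\item[\textup{(F3)}] for each even $j$ there is $\eps\in\{0,1\}$ with $\bS_{(x_i\res k_j)\cat\eps^{f(k_j)}}\subseteq U_i$ for all $i<m$;
\item[\textup{(F4)}] for each $i<m$ there are infinitely many $j$ such that $0$ is free at level $k_j$ for all rows of $x$ other than $x_i$.
\end{itemize}
\end{lemm}

\begin{lemm}\label{lem.omega}
For each $\omega$-candidate $O$ there is an increasing $f$ with the following property. For every $f$-fast schedule there is a point $x\in\N^\omega$ with pairwise distinct rows such that
\begin{itemize}
\item[\textup{(G1)}] $x_0$ signals at every $j$, and each row of $x$ signals at all sufficiently large odd $j$.
\end{itemize}
Moreover, for this $x$, every $i\ge1$, and every set $E$ of positive even numbers $j$ satisfying $k_{j-1}>i$, there are rich collars $U_0$ of $x_0$ and $U_i$ of $x_i$ such that
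\begin{itemize}
\item[\textup{(G2)}] $\{z\in\N^\omega:z_0\in U_0,\ z_i\in U_i\}$ refutes $O$ at $x$;
\item[\textup{(G3)}] if $j\in E$, then $0$ is free for $x_0$ at level $k_j$; if $j\notin E$ is even, then $0$ or $1$ is free for $x_0$ at level $k_j+2$;
\item[\textup{(G4)}] if $k\notin Z(E)$, then all digits other than $x_i(k)$ are free for $x_i$ at level $k$.
\end{itemize}
\end{lemm}

Fix strictly increasing functions $d_\alpha$, $\alpha<\mathfrak d$, with $d_\alpha(l)>l$ for all $l$, such that every member of ${}^\omega\omega$ is everywhere below some $d_\alpha$. We order ${}^\omega2$ lexicographically.

\begin{lemm}\label{lem.timing}
For $\alpha<\mathfrak d$ and $\zeta\in{}^\omega2$ there are $d_\alpha$-fast schedules $k^\alpha_0<t^{\alpha,\zeta}_0<k^\alpha_1<t^{\alpha,\zeta}_1<\cdots$, in which $k_j^\alpha$ does not depend on $\zeta$, and free ultrafilters $\V_\alpha$ on $\omega$ containing the set of even numbers, such that
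\begin{itemize}
\item[\textup{(T1)}] $t_j^{\alpha,\zeta}\ge2d_\alpha(k_j^\alpha)$ for all $j$;
\item[\textup{(T2)}] if $\zeta'<\zeta$, then $t_j^{\alpha,\zeta}\ge2d_\alpha(t_j^{\alpha,\zeta'})$ for all sufficiently large $j$;
\item[\textup{(T3)}] if $\beta<\alpha$, then $t_j^{\alpha,\zeta}\ge2g_\beta(k_j^\alpha)$ for $\V_\alpha$-most $j$, where $g_\beta(l):=k^\beta_{l+1}$.
\end{itemize}
\end{lemm}

\begin{lemm}\label{lem.main}
For each $A\subseteq\{1,2,\ldots\}\cup\{\omega\}$ there is a family $\mathcal U$ of collars such that $L^n$ is a Lusin $\pi$-base for $X_{\mathcal U}^n$ if $n\in A$, and $X_{\mathcal U}^m$ has no Lusin $\pi$-base if $1\le m\le\omega$ and $m\notin A$.
\end{lemm}

\begin{proof}
\textbf{Step 1. The points $x^\xi$.}
There are at most $\mathfrak c$ pairs $\langle m,O\rangle$ in which $m\notin A$ and $O$ is an $m$-candidate. List them as $\langle m_\xi,O^\xi\rangle$, $\xi<\kappa$, where $\kappa\le\mathfrak c$. Let $f_\xi$ be the function given by Lemma~\ref{lem.finite} or~\ref{lem.omega}, and choose $\alpha_\xi<\mathfrak d$ with $f_\xi\le d_{\alpha_\xi}$.

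For each $\zeta$, the schedule with indices $\alpha_\xi,\zeta$ is $f_\xi$-fast, so it yields a point of $\N^{m_\xi}$. By (F1), (G1), and (T2), points that come from different $\zeta$ have no common row. Hence, by recursion on $\xi<\kappa$, we can choose pairwise distinct $\zeta_\xi$ so that the resulting points $x^\xi$ have pairwise disjoint sets of rows: at each stage fewer than $\mathfrak c$ values of $\zeta$ are excluded. The \emph{schedule of $\xi$} is the one with indices $\alpha_\xi,\zeta_\xi$.

If $m_\xi<\omega$, we call all rows of $x^\xi$ the \emph{loud} points of $\xi$. If $m_\xi=\omega$, the only loud point of $\xi$ is $x_0^\xi$. In this case put $\alpha:=\alpha_\xi$ and call a point $p\in\N^n$, $n<\omega$, \emph{exceptional} for $\xi$ iff
\[
\nxt(x_0^\xi,k_j^\alpha+2)=\#\big(p|(k_j^\alpha+3)\big)\quad\text{for $\V_\alpha$-most }j.
\]
Since $\#$ is injective and $\V_\alpha$ is free, there is at most one exceptional point in all finite powers together. Choose $i_\xi\ge1$ so that $x^\xi_{i_\xi}$ is not a row of that point, and call $x^\xi_{i_\xi}$ the \emph{quiet} point of $\xi$. Loud and quiet points are \emph{special}. Each special point belongs to only one $\xi$.

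\medskip\noindent\textbf{Step 2. The sets $E_\xi$.}
Let $\beta<\mathfrak d$ and let $\W$ be a free ultrafilter. We say that $Z\subseteq\omega$ \emph{spares} $\langle\beta,\W\rangle$ iff
\[
Z\cap\{k_j^\beta,\ k_j^\beta+2,\ k_{j+1}^\beta\}=\varnothing\quad\text{for $\W$-most }j.
\]
For each $\xi$ with $m_\xi=\omega$ we choose a set $E_\xi$ that is allowed in Lemma~\ref{lem.omega} for $i=i_\xi$, and a free ultrafilter $\W_\xi\ni E_\xi$. Writing $Z_\xi$ for $Z(E_\xi)$, computed with the schedule of $\xi$, we arrange the following.
\begin{itemize}
\item[(E1)] $Z_\xi$ spares $\langle\beta,\V_\beta\rangle$ for all $\beta\le\alpha_\xi$.
\item[(E2)] $Z_\xi$ spares $\langle\alpha_\eta,\W_\eta\rangle$ for all $\eta<\xi$ with $m_\eta=\omega$.
\item[(E3)] Suppose that a special point of $\eta$ is a row of the point exceptional for $\xi$. If $\alpha_\eta<\alpha_\xi$, then the inequality in (T3), with $\alpha=\alpha_\xi$, $\zeta=\zeta_\xi$, and $\beta=\alpha_\eta$, holds for $\W_\xi$-most $j$. If $\alpha_\eta\ge\alpha_\xi$, $\eta<\xi$, and $m_\eta=\omega$, then $Z_\eta$ spares $\langle\alpha_\xi,\W_\xi\rangle$.
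\end{itemize}

We proceed by recursion on $\xi$. Condition (E3) involves finitely many $\eta$, and it would hold with $\V_{\alpha_\xi}$ in place of $\W_\xi$, by (T3) and by (E1) for the earlier indices. So there is $J\in\V_{\alpha_\xi}$, consisting of positive even $j$ with $k^{\alpha_\xi}_{j-1}>i_\xi$, such that every free ultrafilter containing $J$ satisfies (E3).

Take an almost disjoint family of $\mathfrak c$ infinite sets $E\subseteq J$. The sets $Z(E)$ are almost disjoint too. If $Z(E)$ does not spare $\langle\beta,\W\rangle$, then one of the three injections $j\mapsto k_j^\beta$, $j\mapsto k_j^\beta+2$, $j\mapsto k_{j+1}^\beta$ maps a member of $\W$ into $Z(E)$. Hence a given pair excludes at most three sets $E$. Conditions (E1) and (E2) mention fewer than $\mathfrak c$ pairs, so some $E$ satisfies both. Let $E_\xi$ be this set, and let $\W_\xi$ be any free ultrafilter containing it.

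\medskip\noindent\textbf{Step 3. The space, and the exponents outside $A$.}
For a special point $y$ of $\xi$, let $U_y$ be its collar from Lemma~\ref{lem.finite}, or from Lemma~\ref{lem.omega} with $i=i_\xi$ and $E=E_\xi$. For all other $y$ put $U_y:=\N$. Let $X:=X_{\mathcal U}$.

Suppose that $m\notin A$ and $K$ is a Lusin $\pi$-base for $X^m$. Let $O_a$ be the interior of $K_a$ in $\N^m$. Both the boxes and the sets $K_a$ form $\pi$-bases for $X^m$, so the sets $O_a$ are nonempty and form a $\pi$-base for $\N^m$. Special points are unbounded sequences. Therefore a point with eventually constant rows has the same neighbourhoods in $X^m$ as in $\N^m$, and it lies in $O_a$ whenever it lies in $K_a$. It follows that $O$ is an $m$-candidate, say $\langle m,O\rangle=\langle m_\xi,O^\xi\rangle$.

By (F2) or (G2), some neighbourhood $U$ of $x^\xi$ in $X^m$ refutes $O$ at $x^\xi$; let $b$ witness this. If $x^\xi\in K_a$, then $a\sqsubseteq b$, so $\shoot_O(a)\not\to U$, and hence $\shoot_K(a)\not\to U$. Thus $x^\xi$ does not see $U$ in $K$, a contradiction.

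\medskip\noindent\textbf{Step 4. The exponents in $A$.}
Let $n\in A$. The scheme $L^n$ is strict and is open in $X^n$. Take $p\in X^n$ and a basic neighbourhood
\[
W=\{z:z_i\in U_{p_i}\cap\bS_{p_i\res l}\ \text{ for all }i\in I\},
\]
where $I\subseteq n$ is finite, and $I=n$ if $n<\omega$. We show that $p$ sees $W$.

If no $p_i$, $i\in I$, is special, use (S1). If $n<\omega$ and $p$ has two equal rows, take $k\ge\max(l,n)$ and extend the rows of $p|k$ by pairwise distinct free digits. This gives a child $v$ with $[v]\subseteq W$, and (S2) applies.

In the remaining cases (S3) is available. So it suffices to find, for arbitrarily large $k$ that are regular for $p$, a child $v$ of $p|k$ and $\eps\in\{0,1\}$ with
\begin{equation}\label{goal}
\|v\|\le\|p|(k+1)\|\quad\text{and}\quad[v*\eps^{\|v\|}]\subseteq W.
\end{equation}
Below, $k$ is always larger than $l$ and than all members of $I$. Then the inclusion in \eqref{goal} holds, in particular, if every row $i\in I$ is extended by a free digit.

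\smallskip\noindent\emph{Case 1: all special points among the $p_i$, $i\in I$, are quiet.}
Then $\omega\notin A$, so $n<\omega$. Let $\alpha$ be the least $\alpha_\eta$ over the indices $\eta$ to which these points belong. By (E1), for $\V_\alpha$-most $j$ the level $k:=k^\alpha_{j+1}$ lies outside all the corresponding sets $Z_\eta$. By (G4), each row of $p$ has a free digit in $\{0,1\}$ at level $k$; extend the rows by these digits. For large even $j$, a quiet row with $\alpha_\eta=\alpha$ signals at $j+1$, so $k$ is regular. This gives \eqref{goal}.

\smallskip\noindent\emph{Case 2: some $p_i$, $i\in I$, is loud.}
Among the indices that have a loud point in $\{p_i:i\in I\}$, take $\xi$ with the lexicographically largest pair $\langle\alpha_\xi,\zeta_\xi\rangle$. Write $\alpha:=\alpha_\xi$ and $x:=x^\xi$, and let $k_j,t_j$ be the schedule of $\xi$. Put $\W:=\W_\xi$ if $m_\xi=\omega$ and $p$ is exceptional for $\xi$; otherwise put $\W:=\V_\alpha$. We claim:
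\begin{itemize}
\item[$(\star)$] If $i\in I$ and $p_i$ is not a loud point of $\xi$, then for $\W$-most $j$, at each of the levels $k_j$ and $k_j+2$, some digit in $[t_j/2,t_j]$ is free for $p_i$.
\end{itemize}
This is clear if $p_i$ is not special. Suppose that $p_i$ is a special point of $\eta$. By the choice of $\xi$ there are three possibilities.
\begin{itemize}
\item $\beta:=\alpha_\eta<\alpha$. Put $j':=k_j$. By (T3) or (E3), for $\W$-most $j$ we have $t_j/2\ge k^\beta_{j'+1}\ge f_\eta(t_{j'}^{\beta,\zeta_\eta})$. Also $k_j+2\le k^\beta_{j'}+2$. Apply the richness of $U_{p_i}$ at $j'$ with $u=t_j/2$.
\item $p_i$ is loud, $\alpha_\eta=\alpha$, and $\zeta_\eta<\zeta_\xi$. By (T2), $t_j/2\ge f_\eta(t_j^{\alpha,\zeta_\eta})$ for large $j$. Apply richness at $j$ with $u=t_j/2$.
\item $p_i$ is quiet and $\alpha_\eta\ge\alpha$. Then $Z_\eta$ spares $\langle\alpha,\W\rangle$. For $\W=\V_\alpha$ this is (E1). If $p$ is exceptional for $\xi$, then $\eta\ne\xi$ by the choice of $i_\xi$, and we use (E3) when $\eta<\xi$ and (E2) when $\eta>\xi$. Now apply (G4).
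\end{itemize}
This proves $(\star)$.

For $k\in\{k_j,k_j+2\}$ we build a child $v$ of $p|k$ as follows. The rows $i\in I$ that are loud points of $\xi$ get a digit from $\{0,1\}$, specified below. The other rows $i\in I$ get the digits given by $(\star)$. All remaining new entries, which exist only if $n=\omega$, equal $t_j$. Since $t_j$ is an entry of $p|(k+1)$, the inequality in \eqref{goal} holds. Note that $k_j$ is regular for $p$ when $j$ is large, because the loud points of $\xi$ signal at $j$.

(a) \emph{$m_\xi<\omega$, and either $n=\omega$ or some row of $p$ is not a row of $x$.} For $\W$-most $j$ take $k:=k_j$, and give the loud points of $\xi$ the digit $\eps$ from (F3). Some new entry of $v$ is at least $t_j/2$, so $\|v\|\ge f_\xi(k_j)$ by (T1). Hence $[v*\eps^{\|v\|}]\subseteq W$ by (F3).

(b) \emph{$m_\xi<\omega$, $n<\omega$, and all rows of $p$ are rows of $x$.} The rows of $p$ are distinct, so $n\le m_\xi$. Also $n\ne m_\xi$, because $n\in A$. Thus $p$ omits a row of $x$. By (F4), for infinitely many $j$ we can take $k:=k_j$ and the digit $0$ in all rows.

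(c) \emph{$m_\xi=\omega$ and $p$ is exceptional for $\xi$.} Then $\W$-most $j$ belong to $E_\xi$. Take $k:=k_j$ and give $x_0$ the digit $0$, which is free by (G3).

(d) \emph{$m_\xi=\omega$ and $p$ is not exceptional for $\xi$.} Here $\omega\notin A$, so $n<\omega$. For $\V_\alpha$-most $j$ we have $k_j\notin Z_\xi$ by (E1), hence $j\notin E_\xi$, and also $\nxt(x_0,k_j+2)\ne\#(p|(k_j+3))$. Since $x_0(k_j+1)=2$, the level $k:=k_j+2$ is regular for $p$. Give $x_0$ the free digit provided by (G3).

In each subcase we have obtained \eqref{goal} for infinitely many regular $k$.
\end{proof}

Lemma~\ref{lem.main} and Example~\ref{example} together give our main result.

\begin{teo}\label{teo}
For every set $A\subseteq\{1,2,\ldots\}\cup\{\omega\}$ there exists a first-countable zero-dimensional Hausdorff space $X$ such that, for $1\le n\le\omega$, the power $X^n$ has a Lusin $\pi$-base if and only if $n\in A$.\hfill$\qed$
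\end{teo}

\section{Proofs of Lemmas}\label{sect.proofs}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.schemes}}}]
We describe $L^n$ as a tree of nonempty open sets in which each set is partitioned by its countably infinitely many successors. Such a tree can be indexed by $\tree$.

A \emph{packet} is an infinite disjoint family of boxes; we use the same letter for its union. Suppose that $W$ is the disjoint union of a nonempty open set $R$ and packets $T_1,\ldots,T_r$. To \emph{peel} $W$ is to put $W_0:=W$ and $W_h:=W_{h-1}\setminus T_h$ for $1\le h\le r$, and to declare $W_h$ and the boxes of $T_h$ to be the successors of $W_{h-1}$. The sets $W_h$ are open, $W_r=R$, and every point of $R$ sees each $T_h$.

\smallskip\noindent\emph{A scheme on a box $[s]$ of even level.}
For each child $v$ of $s$ and $\eps\in\{0,1\}$, let
\[
d(v,\eps):=v*\eps^{\|v\|}*\#(v)\qquad\text{and}\qquad R_v:=[v]\setminus\big([d(v,0)]\cup[d(v,1)]\big).
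\]
Partition $[d(v,\eps)]$ into boxes of the least even level greater than $|d(v,\eps)|$. Distribute these boxes into packets $T(v,\eps,w)$, one for each child $w$ of $s$ with $\|w\|\ge\|v\|$. The successors of $[s]$ are the sets
\[
R_w\cup\bigcup\{T(v,\eps,w):\|v\|\le\|w\|,\ \eps\in\{0,1\}\},
\]
where $w$ and $v$ range over the children of $s$. These sets partition $[s]$, and each involves finitely many packets. Peel each of them. As the successors of $R_w$ take the maximal boxes of even level contained in $R_w$; there are infinitely many of them.

The tree built so far has no infinite branch. Its terminal sets are boxes of even level greater than $|s|$, and they partition $[s]$. Repeat the construction in each of them, and so on. Call the boxes to which the construction is applied \emph{starting}. Every infinite branch passes through starting boxes of increasing levels. Therefore we get an open strict Lusin scheme on $[s]$ that satisfies (S1).

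Let $p\in[s]$, let $k>|s|$ be regular for $p$, and let the row $p_i$ witness this. We first check that $[p|k]$ is starting. Let $[s']$ be the last starting box of level less than $k$ that contains $p$, and put $w':=p|(|s'|+1)$. The entry $p_i(k-1)=2$ lies outside $w'$, while the entries of $d(w',\eps)$ outside $w'$ differ from $2$. So either $p|k$ properly extends one of the nodes $d(w',\eps)$, or $[p|k]\subseteq R_{w'}$. In both cases the next starting box containing $p$ has level at most $k$, hence exactly $k$.

Now put $w:=p|(k+1)$. If $p\in[d(w,\eps)]$, then $\nxt(p_i,k)=\#(w)$, contrary to the choice of $i$. So $p\in R_w$. Therefore $p$ sees $T(v,\eps,w)\subseteq[v*\eps^{\|v\|}]$ for each child $v$ of $p|k$ with $\|v\|\le\|w\|$, as (S3) requires.

\smallskip\noindent\emph{The scheme $L^n$.}
For $n=1$ and $n=\omega$, apply the above to the node of level $0$. Let $2\le n<\omega$. Denote by $\Delta$ the closed set of points with two equal rows, and by $D$ the set of nodes whose boxes meet $\Delta$. Every node in $D$ has infinitely many children in $D$. An \emph{exit} is a node $v\notin D$ that is a child of some $v^-\in D$. The boxes of the exits partition $\N^n\setminus\Delta$.

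Partition each exit box $[v]$ into infinitely many boxes of even level. Distribute them into packets $T(v,e)$, one for each $e\in D$ that extends $v^-$ and has level $|v^-|+\|v\|$. For $e\in D$ let $W_e$ be the union of $[e]\cap\Delta$ and all packets $T(v,e')$ in which $e'$ extends or equals $e$. Then $W_e\supseteq[e]$, so $W_e$ is the union of $[e]$ and some boxes, and is open. For the node $e$ of level $0$ we have $W_e=\N^n$.

The set $W_e$ is the disjoint union of the packets $T(v,e)$ and of the sets $W_{e'}$, where $e'\in D$ is a child of $e$. There are only finitely many packets $T(v,e)$, because $e$ extends $v^-$ and $\|v\|\le|e|$. Peel them off, and let the sets $W_{e'}$ be the successors of what remains. In every box of every packet, use the scheme constructed in the first part.

A branch that enters no packet passes through the sets $W_{p|k}$ for some $p\in\Delta$. Their intersection is $\{p\}$, since $T(v,e)$ misses $W_{e'}$ whenever $|e'|>|e|$. So the scheme is strict. Points outside $\Delta$ satisfy (S1) and (S3) by the first part. If $p\in\Delta$ and $v$ is as in (S2), then $v$ is an exit, and $p$ sees $T\big(v,p|(k+\|v\|)\big)\subseteq[v]$. This proves (S2), and (S1) for $p\in\Delta$ follows from it.
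\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemmas~\ref{lem.finite} and~\ref{lem.omega}}}]
Let $O$ be an $m$-candidate, $1\le m\le\omega$; we write $\shoot$ for $\shoot_O$. Two observations will be used.
\begin{itemize}
\item[(C1)] If $V\subseteq O_a$ is nonempty and open, then $O_{a'}\subseteq V$ for arbitrarily long $a'\sqsupset a$.
\item[(C2)] Let $\ell\ge1$ and $Y(\ell,u):=\{z\in\N^m:z_i(\ell)=u\text{ for some }i<\min(m,\ell)\}$. If $\shoot(a)\not\to M$, then $\shoot(a)\to M\cup Y(\ell,u)$ for at most $\ell$ values of $u$.
\end{itemize}
The first holds because the members of $O$ form a $\pi$-base. The second holds because any $\ell+1$ of the sets $Y(\ell,u)$ have empty intersection.

\medskip\noindent\textbf{Step 1. The recursion.}
All choices in this step are made by a fixed rule. Let $a_0:=\langle\rangle$, and take a node $s_0$ of positive level with $[s_0]\subseteq O_{a_0}$, and with $|s_0|\ge m$ if $m<\omega$.

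Suppose that $[s_j]\subseteq O_{a_j}$ and $k_j>|s_j|$. Put $e_j:=s_j*2^{k_j-|s_j|}$. We shall find a node $c_j$ of level $k_j+3$, a sequence $a_{j+1}\sqsupset a_j$, and a set $M_j$ such that, with $\Gamma_j:=\{a:a_j\sqsubseteq a\sqsubset a_{j+1}\}$,
\begin{itemize}
\item[(C3)] $O_{a_{j+1}}\subseteq[c_j]$, and $\shoot(a)\not\to M_j$ for all $a\in\Gamma_j$.
\end{itemize}

\emph{Suppose that $m<\omega$.} Consider the two points that extend $e_j$ by zeros only and by ones only. Since $O$ is a candidate, there are $b^0\ne b^1$ of the same length and $r_j\ge1$ such that $[e_j*\eps^{r_j}]\subseteq O_{b^\eps}$ for both $\eps\in\{0,1\}$. These are chosen without reference to $t_j$. Let $c_j:=e_j*t_j*2*2$. By (C1), take $a_{j+1}\sqsupset a_j$ longer than $b^0$ with $O_{a_{j+1}}\subseteq[c_j]$. Pick $\eps_j$ with $b^{\eps_j}\not\sqsubseteq a_{j+1}$, and put $M_j:=[e_j*\eps_j^{r_j}]$. For $a\in\Gamma_j$ we have $b^{\eps_j}\not\sqsubseteq a$, so $M_j$ meets at most one of the sets $O_{a\cat h}$. This gives (C3).

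\emph{Suppose that $m=\omega$ and $j$ is odd.} Let $c_j:=e_j*t_j*2*2$ and $M_j:=\varnothing$, and get $a_{j+1}$ from (C1).

\emph{Suppose that $m=\omega$ and $j$ is even.} Let $y$ be row $0$ of $e_j*t_j*2$, and put $H_\eps:=\{z:y\cat\eps\sqsubseteq z_0\}$ for $\eps\in\{0,1\}$. These disjoint open sets meet $O_{a_j}$. By (C1) there is $a^\circ\sqsupseteq a_j$ such that $\shoot(a^\circ)\to H_\eps$ for some $\eps$. Take such an $a^\circ$ of minimal length, and the corresponding $\eps$. Choose an immediate successor $a^*$ of $a^\circ$ with $O_{a^*}\subseteq H_\eps$, a node $c_j$ of level $k_j+3$ whose box meets $O_{a^*}$, and $a_{j+1}\sqsupset a^*$ with $O_{a_{j+1}}\subseteq[c_j]$. Row $0$ of $c_j$ is $y\cat\eps$. Put $M_j:=H_{1-\eps}$. For $a\in\Gamma_j$ shorter than $a^\circ$, (C3) follows from minimality. For the other $a\in\Gamma_j$ it follows from $\shoot(a)\to H_\eps$.

In all three cases, choose a node $s'$ of some level $\ell\ge k_j+3$ such that $[s']\subseteq O_{a_{j+1}}$ and the first $\min(m,j)$ rows of $s'$ are pairwise distinct. Since $\Gamma_j$ is finite, (C2) gives $u$ such that, with $Y_j:=Y(\ell,u)$,
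\begin{itemize}
\item[(C4)] $\shoot(a)\not\to M_j\cup Y_j$ for all $a\in\Gamma_j$.
\end{itemize}
Put $s_{j+1}:=s'*u$.

The number $r_j$ depends only on $k_0,t_0,\ldots,k_j$, and the other objects of round $j$ depend only on $k_0,t_0,\ldots,k_j,t_j$. There are finitely many increasing sequences with terms at most a given $l$. Choose an increasing $f$ such that $f(l)$ exceeds $|s_0|$ and all numbers $r_j$, $|s_{j+1}|$, $\lh(a_{j+1})$ that the recursion produces from these sequences. For an $f$-fast schedule the recursion never stops, and
\begin{equation}\label{bounds}
|s_j|<k_j,\qquad r_j<f(k_j)\ \ (\text{if }m<\omega),\qquad\lh(a_{j+1})<f(t_j).
\end{equation}

\medskip\noindent\textbf{Step 2. The point $x$.}
Fix an $f$-fast schedule. If $m<\omega$ or $j$ is odd, then $O_{a_{j+1}}\subseteq[c_j]\subseteq[s_j]\subseteq O_{a_j}$. So $\bigcap_jO_{a_j}$ consists of a single point $x$, and $c_j=x|(k_j+3)$ for all $j$. Moreover, $x\in[s_j]$ if $m<\omega$ or $j$ is odd, and $x_0$ extends row $0$ of $s_j$ for every $j$. It follows that the rows of $x$ are pairwise distinct and that (F1) or (G1) holds. Put $b:=\bigcup_ja_j$. Every $b\res l$ belongs to some $\Gamma_j$. We record two facts.
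\begin{itemize}
\item[(C5)] If $a\in\Gamma_j$ and $j'<j$, then $O_a\subseteq[x|(k_{j'}+3)]$.
\item[(C6)] Let $i<\min(m,k_j+3)$, and suppose that $m<\omega$, or $j$ is even, or $i=0$. If $z_i\res k_{j+1}=x_i\res k_{j+1}$, then $z\in Y_j$.
\end{itemize}
Here (C6) holds because in the listed cases $x_i$ extends row $i$ of $s_{j+1}$, and $|s_{j+1}|<k_{j+1}$.

\medskip\noindent\textbf{Step 3. The sets $P_i$.}
We define a finite set $\Lambda$ of row indices and closed sets $P_i\ni x_i$, $i\in\Lambda$, with $P_i\setminus\{x_i\}$ open. Writing $P:=\{z:z_i\in P_i\text{ for all }i\in\Lambda\}$, we check that
\begin{equation}\label{trap}
O_a\cap P\subseteq M_j\cup Y_j\quad\text{for all $j$ and all }a\in\Gamma_j.
\end{equation}
By (C4), this shows that $P$ refutes $O$ at $x$.

\emph{Suppose that $m<\omega$.} Let $\Lambda:=m$. For even $j$ put $C_{j,i}:=\bS_{(x_i\res k_j)\cat\eps_j^{r_j}}$. For odd $j$ put $C_{j,i}:=\varnothing$ if $i\equiv(j-1)/2\pmod m$, and $C_{j,i}:=\bS_{(x_i\res k_j)\cat0}$ otherwise. Let $P_i:=\{x_i\}\cup\bigcup_jC_{j,i}$. In view of \eqref{bounds}, any sets $U_i\supseteq P_i$ satisfy (F3) and (F4).

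Let $a\in\Gamma_j$ and $z\in O_a\cap P$. By (C5), $z_i\notin C_{j',i}$ for $j'<j$. If $z_i\in C_{j,i}$ for all $i$, then $j$ is even and $z\in M_j$. Otherwise some $z_i$ agrees with $x_i$ below $k_{j+1}$, and $z\in Y_j$ by (C6).

\emph{Suppose that $m=\omega$}, and let $i$ and $E$ be as in Lemma~\ref{lem.omega}. Let $\Lambda:=\{0,i\}$. For $j\in E$ let $C_j$ be the cell of $x_0$ with level $k_j$ and digit $0$. For even $j\notin E$ let $C_j$ be the cell of $x_0$ with level $k_j+2$ and digit $1-x_0(k_j+2)$; then $M_j=\{z:z_0\in C_j\}$. For odd $j$ let $C_j:=\varnothing$. Put $P_0:=\{x_0\}\cup\bigcup_jC_j$, and let $P_i$ consist of $x_i$ and all its cells whose level is not in $Z(E)$. Any sets $U_0\supseteq P_0$ and $U_i\supseteq P_i$ satisfy (G3) and (G4).

Let $a\in\Gamma_j$ and $z\in O_a\cap P$. Suppose first that $j\notin E$. By (C5), $z_0\notin C_{j'}$ for $j'<j$. So either $z_0\in C_j$, and then $z\in M_j$, or $z_0$ agrees with $x_0$ below $k_{j+1}$, and then $z\in Y_j$ by (C6). Suppose now that $j\in E$. Then $i<k_{j-1}$, so $z_i$ agrees with $x_i$ below $k_{j-1}$ by (C5). Since $z_i\in P_i$ and $[k_{j-1},k_{j+1})\subseteq Z(E)$, it agrees with $x_i$ below $k_{j+1}$. Again $z\in Y_j$ by (C6). This proves \eqref{trap}.

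\medskip\noindent\textbf{Step 4. Enlarging $P_i$ to rich collars.}
Fix $l\in\omega$. Since $\shoot(b\res l)\not\to P$, for infinitely many $h$ there is a point $z^{l,h}\in O_{(b\res l)\cat h}\setminus P$. Passing to an infinite subset of these $h$, we find one $i(l)\in\Lambda$ such that row $i(l)$ of every $z^{l,h}$ lies outside $P_{i(l)}$. Each of these rows then lies in a unique cell of $x_{i(l)}$. Passing to a further infinite subset, we arrange that the digits of these cells are either all equal, or each is more than twice the preceding one. We say that these cells are \emph{spoiled by $l$}. For any $u$, at most one of their digits lies in $[u,2u]$.

For $i\in\Lambda$, let $U_i$ be the union of $P_i$ and all cells of $x_i$ that are not spoiled by any $l$. The set $U_i\setminus\{x_i\}$ is open. The complement of $U_i$ is the union of the sets $C\setminus P_i$ over the spoiled cells $C$ of $x_i$, so $U_i$ is closed. Row $i(l)$ of each remaining point $z^{l,h}$ lies outside $U_{i(l)}$. Therefore $\{z:z_i\in U_i\text{ for all }i\in\Lambda\}$ still refutes $O$ at $x$, which is (F2) or (G2).

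Finally, let $i\in\Lambda$, $k_j>i$, $k\le k_j+2$, and $u\ge f(t_j)$. If $l\ge\lh(a_{j+1})$, then $O_{b\res l}\subseteq[x|(k_j+3)]$, so $l$ spoils no cell of $x_i$ of level $k$. By \eqref{bounds} there are fewer than $u$ other values of $l$, and each spoils at most one cell of $x_i$ with level $k$ and digit in $[u,2u]$. This interval has $u+1$ elements. So it contains a digit that differs from $x_i(k)$ and whose cell is not spoiled, and this digit is free. In particular, infinitely many digits are free at every level. Thus $U_i$ is a rich collar of $x_i$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.timing}}}]
We use recursion on $\alpha<\mathfrak d$, so the functions $g_\beta$, $\beta<\alpha$, are known. Put $\delta:=2d_\alpha$, and let $\delta^r$ be its $r$-th iterate. Let $\nu(\zeta,j)<2^j$ be the number of lexicographic predecessors of $\zeta\res j$ in ${}^j2$. Given $h\in{}^\omega\omega$, define
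\[
k_0:=\delta(0),\qquad t_j^\zeta:=\delta^{1+\nu(\zeta,j)}\big(k_j+h(j)\big),\qquad k_{j+1}:=\delta^{1+2^j}\big(k_j+h(j)\big).
\]
For every $h$, these are $d_\alpha$-fast schedules that satisfy (T1) and (T2), and $t_j^\zeta\ge h(j)$. It remains to choose $h$ and $\V_\alpha$.

For a finite nonempty $\Phi\subseteq\alpha$ and $C\in\omega$, let $g_\Phi:=\max_{\beta\in\Phi}2g_\beta$, and define
\[
\lambda_0:=\delta(0),\qquad\lambda_{j+1}:=\delta^{1+2^j}\big(\lambda_j+g_\Phi(\lambda_j)+C\big).
\]
As $\Phi$ and $C$ vary, we obtain fewer than $\mathfrak d$ functions $j\mapsto g_\Phi(\lambda_{2j})+C$. So there is $h$, vanishing at odd numbers, such that for all $\Phi$ and $C$ we have $h(2j)>g_\Phi(\lambda_{2j})+C$ for some $j$.

We claim that for each $\Phi$ there are infinitely many even $j$ with $h(j)\ge g_\Phi(k_j)$. Otherwise, for some $C$, we have $h(j)\le g_\Phi(k_j)+C$ for all $j$. By induction $k_j\le\lambda_j$, and so $h(j)\le g_\Phi(\lambda_j)+C$ for all $j$, contrary to the choice of $h$.

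Consequently there is a free ultrafilter $\V_\alpha$ that contains the set of even numbers and all the sets $\{j:h(j)\ge2g_\beta(k_j)\}$, $\beta<\alpha$. It satisfies (T3).
\end{proof}

\end{document}
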